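\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=5.7in,textheight=9in,centering]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{X}{X}[section]
\newtheorem{proposition}[X]{Proposition}
\newtheorem{lemma}[X]{Lemma}
\theoremstyle{definition}
\newtheorem{plain}[X]{}
\newtheorem{remark}[X]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{The Lefschetz standard conjecture and the integral Tate conjecture over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
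Milne showed that the Lefschetz standard conjecture over finite fields implies the Tate conjecture for abelian varieties, a statement that has since been proved outright. We show that it implies an integral form of the Tate conjecture: for an abelian variety over a finite field, a single integer kills the cokernels of the $\ell$-adic cycle class maps in all codimensions, for all $\ell\neq p$, and over all finite extensions. For an arbitrary variety it implies the same statement for torsion classes, and hence the surjectivity of the $\ell$-adic Abel--Jacobi maps.
\end{abstract}

\tableofcontents\bigskip

Let $k$ be a finite field of characteristic $p$ with algebraic closure $\F$. The letter $\ell$ denotes a prime $\neq p$, and $F$ denotes geometric Frobenius. Varieties are smooth, projective, and geometrically connected, and $\bar X=X_\F$. By \emph{Conjecture $B$ over $\F$} we mean the Lefschetz standard conjecture for all varieties over $\F$: if $L$ is an ample class on a variety of dimension $d$, then the inverse of $L^{d-i}\colon H^i\to H^{2d-i}$ on $\Ql$-cohomology is induced by an algebraic cycle with rational coefficients. It does not matter which $\ell$ is used (\ref{km}).

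Milne (2020) deduced from this conjecture that abelian varieties over $\F$ satisfy the full Tate conjecture and the Hodge standard conjecture, and that Hodge classes on abelian varieties become algebraic modulo $p$. These conclusions are now unconditional, following the proof of the Hodge conjecture for CM abelian varieties (OpenAI 2026; see Milne 2026). They concern cycles with rational coefficients. We show that Conjecture $B$ also controls the integral cycle class maps
\begin{equation}\label{cyc}
\cl\colon CH^j(X_{k'})\otimes\Zl\longrightarrow H^{2j}(X_{k'},\Zl(j)),\qquad k'/k\text{ finite}.
\end{equation}
The surjectivity of (\ref{cyc}) is the strong form of the integral Tate conjecture.

\begin{maintheorem}\label{T1}
Assume Conjecture $B$ over $\F$, and let $X$ be an abelian variety over $k$. There is an integer $N\geq1$ that kills the cokernel of \eqref{cyc} for every $j$, every $\ell\neq p$, and every finite extension $k'$ of $k$. In particular, for $\ell\nmid Np$, the integral Tate conjecture holds for $X$ in all codimensions over all finite extensions of $k$.

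The same is true of any variety that satisfies the full Tate conjecture over all finite extensions of $k$.
\end{maintheorem}

The Tate conjecture says only that each cokernel is finite. For a fixed $k'$, the full Tate conjecture gives surjectivity for almost all $\ell$ (cf.\ Milne and Ramachandran 2004, \S3), but this is obtained by discarding the primes at which the target has torsion. As $k'$ grows, the torsion subgroup $H^{2j-1}(\bar X,\Zl(j))/(F-1)$ for an abelian variety has unbounded exponent, for every $\ell$ and every $j$ with $1\leq j\leq\dim X$. The main problem is to construct cycles with these torsion classes, and we do this on every variety.

\begin{maintheorem}\label{T2}
Assume Conjecture $B$ over $\F$, and let $X$ be a variety over $k$.
\begin{enumerate}
\item There is an integer $N\geq1$ such that, for all $j$, $\ell$, $k'$ and every torsion class $c\in H^{2j}(X_{k'},\Zl(j))$, the class $Nc$ is the class of an element of $CH^j(X_{k'})$.
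\item For all $j$ and $\ell$, the Abel--Jacobi map
\[
CH^j(\bar X)_{\mathrm{hom}}\longrightarrow H^{2j-1}(\bar X,\Zl(j))\otimes\Ql/\Zl
\]
is surjective.
\end{enumerate}
\end{maintheorem}

Schoen (1999) proved (b) assuming the Tate conjecture, for $\dim X\leq4$, $p>2$, and almost all $\ell$. The Tate conjecture implies Conjecture $B$, so (b) weakens his hypothesis and removes the three restrictions. In (a), one cannot always take $N=1$ (Scavia and Suzuki 2022). For one-cycles one can.

\begin{maintheorem}\label{T3}
Let $X$ be a variety of dimension $d$.
\begin{enumerate}
\item If $X$ is defined over $k$ and Conjecture $B$ holds over $\F$, then the cokernel of \eqref{cyc} is torsion-free for $j=d-1$.
\item If $X$ is defined over $\mathbb C$ and Conjecture $B$ holds over $\bar\F_p$ for all $p$, then every integral Hodge class $c$ of degree $2d-2$ on $X$ is integrally almost-algebraic. That is, $X$ has a smooth projective model over a finitely generated subring of $\mathbb C$ such that, on each geometric closed fibre $X_s$, every specialization of $c$ in $\prod_{\ell\neq p}H^{2d-2}(X_s,\Zl(d-1))$ is the class of a cycle with integer coefficients.
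\end{enumerate}
\end{maintheorem}

In (b), the class $c$ need not be algebraic, even on an abelian variety (Koll\'ar 1992; Engel et al.\ 2025). Schoen (1998) deduced the integral Tate conjecture for one-cycles over $\F$ from the Tate conjecture for surfaces. For results over the finite field itself, see Scavia and Suzuki 2026, who treat one-cycles and cycles of codimension $2$ under forms of the Tate conjecture, and Tian and Xu 2026, who treat rationally connected varieties.

We start from an idea of Schoen (1998; see also Colliot-Th\'el\`ene and Szamuely 2010). When the vanishing cohomology of a hyperplane section is orthogonal of odd dimension, it is forced to contain a Tate class, whose position can be controlled by the Chebotarev theorem. Schoen uses the Tate conjecture to make this class algebraic, which gives no bound on denominators. We obtain it instead by contracting the determinant of the vanishing cohomology with copies of the graph of Frobenius. The determinant is algebraic on one special section, and Conjecture $B$ spreads it to a single cycle over the whole family. This is the source of the uniform integer $N$.

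Section 1 contains the deformation argument, Section 2 (which is unconditional) the choice of the hyperplane section, and Section 3 the construction of the cycles. The theorems are proved in Sections 4 and 5. We do not treat $\ell=p$, and we have not been able to decide whether one can take $N=1$ for abelian varieties in all codimensions.

\section{Deformation of algebraic classes}

In this section we work over $\F$ and assume Conjecture $B$. Cohomology has coefficients in $\Ql$, and we omit Tate twists. A class is \emph{algebraic} if it is the class of a cycle with rational coefficients.

\begin{plain}\label{km}
By Katz and Messing (1974), the K\"unneth projectors are represented by cycles independent of $\ell$, and the characteristic polynomial of an algebraic correspondence on $H^i$ lies in $\Q[T]$ and is independent of $\ell$. Suppose that a cycle $\theta^i$ induces the inverse of $L^{d-i}$ for one $\ell$. Then $\theta^iL^{d-i}$ is unipotent on $H^i$ for every $\ell$. After composing $\theta^i$ with a polynomial in $\theta^iL^{d-i}$, we may suppose that it induces the inverse for every $\ell$.

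The operator $\Lambda$ is a polynomial in $L$, the $\theta^i$, and the K\"unneth projectors, so it too is represented by one cycle for all $\ell$. It satisfies $L\Lambda L=L$. The operator ${}^c\Lambda$ that completes $L$ and the grading to an $\mathfrak{sl}_2$-triple is also algebraic (Kleiman 1994, 4-1).
\end{plain}

\begin{lemma}\label{inv}
Let $g\colon W\to S$ be a morphism from a variety to a projective scheme of dimension $m$, and let $\beta$ be cup product with the pullback of an ample class on $S$. There is an algebraic correspondence $\theta$ on $W$ such that $\beta^m\theta\beta^m=\beta^m$.
\end{lemma}

\begin{proof}
Let $\eta$ be an ample class on $W$, and let $\Lambda_t$ be the operator ${}^c\Lambda$ of the ample class $\eta+t^2\beta$, where $t\in\Z$. We claim that $\beta^m\Lambda_t^m\beta^m$ has the same rank as $\beta^m$ for almost all $t$.

To prove this we may extend scalars to $\bar\Q_\ell$. Choose a decomposition $Rg_*\bar\Q_\ell[\dim W]\simeq\bigoplus P_i[-i]$ with the $P_i$ perverse (Beilinson et al.\ 1982, 5.4.5). Then $H^*(W)=\bigoplus H_i^j$ with $H^j_i=H^j(S,P_i)$. The operator $\beta$ maps $H_i^j$ to $H_i^{j+2}$. The operator $\eta$ raises $i$ by at most $2$, and its component $\eta_0\colon H_i^j\to H_{i+2}^j$ commutes with $\beta$. By the relative and absolute hard Lefschetz theorems (ibid., 5.4.10), $\eta_0$ and $\beta$ are Lefschetz operators for the gradings by $i$ and $j$ respectively. Let $\Lambda'$ and $\Lambda''$ be their $\mathfrak{sl}_2$-partners. Then $\eta_0+\beta$ is a Lefschetz operator for the total grading, with partner $\Lambda'+\Lambda''$. As $\beta^{m+1}=0$, we have $H_i^j=0$ for $|j|>m$, and so
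\[
\beta^m(\Lambda'+\Lambda'')^m\beta^m=\beta^m(\Lambda'')^m\beta^m=(m!)^2\beta^m .
\]
Let $\rho_t$ act as $t^i$ on $H_i^j$. It commutes with $\beta$, and $t^{-2}\rho_t(\eta+t^2\beta)\rho_t^{-1}$ is a polynomial in $t^{-1}$ with constant term $\eta_0+\beta$. The partner of a Lefschetz operator is a regular function of that operator, so the claim follows from the semicontinuity of rank.

For such a $t$, the correspondence $\phi=\beta^m\Lambda_t^m$ maps the image of $\beta^m$ bijectively to itself. Its characteristic polynomial is rational, so $\phi Q(\phi)$ is the identity on this image for some $Q\in\Q[T]$. Take $\theta=\Lambda_t^mQ(\phi)$.
\end{proof}

The next statement goes back to Abdulali (1994) and Andr\'e (1996) in characteristic zero. For complete bases in characteristic $p$, see Andr\'e 2006 and Milne 2020, 2.1. We need an open base of arbitrary dimension.

\begin{proposition}\label{deform}
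Let $f\colon\mathcal X\to T$ be a smooth projective morphism with connected fibres, where $T$ is smooth, connected, and quasi-projective. Let $\xi$ be a global section of $R^{2j}f_*\Ql$. If $\xi_s$ is algebraic for one $s\in T(\F)$, then there is a cycle with rational coefficients on $\mathcal X$ whose restriction to each fibre $X_t$ has class $\xi_t$.
\end{proposition}

\begin{proof}
Extend $f$ to a morphism $\bar{\mathcal X}\to S$ of integral projective compactifications, and choose an alteration $W\to\bar{\mathcal X}$ with $W$ a variety (de Jong 1996). Let $\pi\colon W^\circ\to\mathcal X$ be its restriction over $\mathcal X$, and let $\beta$, $m$, $\theta$ be as in the lemma. For $w\in H^*(W)$, let $u(w)$ be the section of $R^*f_*\Ql$ defined by $\pi_*(w|W^\circ)$. The graph of $\pi$ is closed in $W\times\mathcal X$, and its restriction to $W\times X_s$ is an algebraic correspondence inducing $u_s\colon w\mapsto u(w)_s$.

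Let $\zeta$ be a global section of $R^if_*\Ql$. The Leray spectral sequence degenerates (Deligne 1968), so $\zeta$ lifts to a class $\tilde\zeta\in H^i(\mathcal X)$, which we may take to be of weight $i$. The weights of $H^{i+1}_{W\smallsetminus W^\circ}(W)$ are at least $i+1$ (Deligne 1980), so $\pi^*\tilde\zeta$ extends to a class $y_\zeta\in H^i(W)$. The top power of the ample class on $S$ is $\deg S$ times the class of $s$. Hence the projection formula gives
\begin{equation}\label{proj}
\int_W\beta^m y_\zeta\, w=\deg S\int_{X_s}\zeta_s\,u(w)_s\qquad\text{for all }w\in H^*(W).
\end{equation}
With $\zeta=\xi$, this says that $\beta^my_\xi=\deg S\cdot{}^tu_s(\xi_s)$, which is algebraic. Therefore $y=\theta\beta^my_\xi$ is algebraic, and $\beta^m(y-y_\xi)=0$.

By (\ref{proj}) again, the monodromy-invariant class $u(y-y_\xi)_s$ is orthogonal to all monodromy-invariant classes. The geometric monodromy is semisimple (Deligne 1980, 3.4.13), so this class is zero. Thus $u(y)=u(y_\xi)=(\deg\pi)\xi$, and $\pi_*(y|W^\circ)/\deg\pi$ is the class of the required cycle.
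\end{proof}

\section{Hyperplane sections}

No conjecture is assumed in this section. Let $X$ be a variety over $k$ of dimension $n+1$, where $n=2r\geq2$.

\subsection*{Vanishing cycles}

\begin{plain}\label{adm}
We call a line bundle $L$ on $X$ \emph{admissible} if $L=L_1\otimes L_2^{7}$, where $L_1$ is very ample and $L_2$ is the pullback of a very ample bundle by a birational morphism from $X$ to a variety. Fix such an $L$. Let $P=|L|$, and let $T\subset P$ be the open set of smooth members.

At a general point $x$, the sections of $L$ generate the $8$-jets, and those vanishing to order two at $x$ generate the $1$-jets at every other point. The pairs $(x,Y)$ with $Y\in P$ singular at $x$ form a projective bundle over $X$. It follows that the general singular member has exactly one singularity, an ordinary double point, and that a general line in $P_\F$ is a Lefschetz pencil.

For a smooth member $i\colon Y\to X$, let $V$ be the kernel of $i_*$ on $H^n(\bar Y,\Ql(r))$. Let $V_0\subset V$ be the image of the kernel of $i_*$ on $H^n(\bar Y,\Zl(r))$. The Lefschetz theorems give an orthogonal decomposition
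\begin{equation}\label{dec}
H^*(\bar Y,\Ql)=i^*H^*(\bar X,\Ql)\oplus V.
\end{equation}
On $H^n(\bar Y,\Zl(r))$ we use the form $(x,y)=(-1)^r\int xy$.
\end{plain}

\begin{plain}\label{van}
We shall need vanishing cycles over bases of dimension greater than one. Let $\mathcal Y\to S$ be flat, separated, of finite type, and of relative dimension $n$, with $\ell$ invertible on $S$. Let $y$ be an ordinary double point of the fibre over a geometric point $s$. \'Etale locally at $y$ and $s$, the family has an equation
\begin{equation}\label{loc}
u_1v_1+\cdots+u_rv_r+w^2+aw+b=0,\qquad a,b\in\mathcal O_S
\end{equation}
(SGA 7, XV, 1.3). Adjoin the roots $w_1,w_2$ of $w^2+aw+b$, and put $\tau=w_1-w_2$. Dividing the coordinates $u_i$, $v_i$, $w-w_1$ by $\tau$ turns (\ref{loc}) into the equation $\sum u_iv_i+w^2+w=0$ of a smooth affine quadric $Q$. This gives a smooth family, with fibre $Q$ over $s$, that is \'etale over $\mathcal Y$ where $\tau\neq0$.

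By cospecialization, a generator of $H^n_c(Q,\Zl(r))$ of square $2(-1)^r$ now defines a class $\pm\delta\in H^n_c(Y_t,\Zl(r))$ for every geometric generization $t$ of $s$ with $Y_t$ smooth. This is the vanishing cycle attached to $y$ (ibid., 2.2). The construction commutes with base change and cospecialization, and one equation (\ref{loc}) serves for all double points near $y$.

The \emph{vanishing cycles of $|L|$} are the classes on the geometric generic member attached to ordinary double points of members. They satisfy $(\delta,\delta)=2$. The space of pairs $(y,Y)$ is irreducible, so they are conjugate up to sign under $\pi_1(T_\F)$.
\end{plain}

Let $E_{10}$ be the tree obtained by joining arms of $1$, $2$, and $6$ vertices to a central vertex. Its Cartan matrix is unimodular.

\begin{lemma}\label{seed}
There are ten vanishing cycles of $|L|$ whose Gram matrix is the Cartan matrix of $E_{10}$.
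\end{lemma}

\begin{proof}
Consider first the hypersurfaces of degree $8$ in $\mathbb P^{n+1}_{\mathbb C}$. One of them has the singularity $z_0^2+z_1^3+z_2^7+z_3^2+\cdots+z_n^2$. The vanishing cycles of this singularity are vanishing cycles of the linear system, and its Dynkin diagram contains $E_{10}$ as a full subdiagram (Gabrielov 1974; cf.\ Beauville 1986).

Next consider the same linear system over $\F$. Lift a Lefschetz pencil to a pencil $D\simeq\mathbb P^1_R$ over the Witt ring $R$ of $\F$, and let $D^\circ$ be the locus of smooth members. The generic fibre is again a Lefschetz pencil. At a closed point of $D\smallsetminus D^\circ$, write the family in the form (\ref{loc}) with $a$ and $b$ in the maximal ideal. The total space of the pencil over $\F$ is smooth, so $b$ restricts to a uniformizer on $D_\F$. Hence the double cover $w^2+aw+b=0$ of the strict henselization of $D$ is essentially smooth over $R$. On this cover the local system of middle cohomology groups is unramified in codimension one, by the Picard--Lefschetz formula, and so it is constant, by purity.

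Take any finite quotient of the monodromy group of $D^\circ$. By what we have just shown, the normalization of $D$ in the corresponding connected cover is smooth over $R$. It is also proper and connected, so its special fibre is connected, and hence irreducible. Therefore $\pi_1(D^\circ_\F)$ maps onto the monodromy group of $D^\circ$, which contains the monodromy group in characteristic zero. By \ref{van}, a vanishing cycle in characteristic $p$ cospecializes to one in characteristic zero. All the latter are conjugate, so they all arise in this way. This proves the lemma for octics over $\F$.

For general $(X,L)$, choose a general point $x\in X(\F)$, coordinates $z$ at $x$, and a trivialization of $L$ near $x$. Choose a basis of $H^0(\bar X,L)$ consisting of sections $s_\alpha\equiv z^\alpha\bmod\mathfrak m_x^9$, for $|\alpha|\leq8$, and sections $s'_i\in\mathfrak m_x^9$. The deformation of $\bar X$ to the normal cone of $x$ has fibre $\bar X$ for $\epsilon\neq0$, and fibre $\mathbb A^{n+1}$ for $\epsilon=0$. In it, the equation
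\[
\sum c_\alpha\epsilon^{-|\alpha|}s_\alpha+\sum c'_is'_i=0
\]
defines a family with parameters $(\epsilon,c,c')$, flat where $c\neq0$. Its fibres are the members of $|L|$ when $\epsilon\neq0$, and the affine hypersurfaces $\sum c_\alpha z^\alpha=0$ when $\epsilon=0$.

The ten cycles on the generic octic can be attached to a double point $y$ in the affine part, so they come from the compactly supported cohomology of the generic affine octic. Cospecialize them to the generic fibre of our family. Their intersection numbers are preserved, and they remain attached to $y$. In the equation (\ref{loc}) at $y$, the function $a^2-4b$ does not vanish identically on $\epsilon=0$, because the generic affine octic is smooth. Its zero locus therefore has points with $\epsilon\neq0$ in every neighbourhood of the image of $y$. So the ten classes are vanishing cycles of $|L|$.
\end{proof}

\subsection*{The monodromy attached to a class}

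\begin{plain}\label{tors}
Let $c\in H^{n+2}(X,\Zl(r+1))$. Let $f\colon\mathcal Y\to P$ be the universal member and $\mathrm{pr}\colon X\times P\to P$ the projection. Let $C$ be the cone of the Gysin map $\Zl(r)_{\mathcal Y}[-2]\to\Zl(r+1)$ on $X\times P$, and put $K=R\mathrm{pr}_*C$. Let $\tilde K$ be the cone of
\[
(i_*,c)\colon Rf_*\Zl(r)[-2]\oplus\Zl[-n-2]\longrightarrow R\mathrm{pr}_*\Zl(r+1).
\]
There is a distinguished triangle $K\to\tilde K\to\Zl[-n-1]$. The sheaves $\mathcal H^{n+1}K$ and $\mathcal H^{n+1}\tilde K$ are lisse on $T$. Let $M$ and $\tilde M$ be their stalks at the geometric generic member $Y$. We have an exact sequence of $\pi_1(T)$-modules
\begin{multline}\label{seq}
H^{n+1}(\bar X,\Zl(r+1))\to\tilde M\xrightarrow{(\partial,\nu)}H^n(Y,\Zl(r))\oplus\Zl\\
\xrightarrow{(i_*,c)}H^{n+2}(\bar X,\Zl(r+1)).
\end{multline}
Here $M=\Ker\nu$ is the cohomology in degree $n+1$ of the complement of $Y$, and $\nu$ is surjective by the weak Lefschetz theorem. We put $(x,y)=(\partial x,\partial y)$ on $\tilde M$. For $\Delta\in M$ with $(\Delta,\Delta)=2$, let $\sigma_\Delta(x)=x-(x,\Delta)\Delta$. Let $\Gamma$ be the image of $\pi_1(T_\F)$ in $\mathrm{Aut}(\tilde M)$.

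Suppose that the Frobenius element $F_t$ of a closed point $t\in T$ fixes an $x\in\tilde M$ with $\nu(x)$ a unit. As $k(t)$ has cohomological dimension one, $x$ lifts to $H^{n+1}(k(t),\tilde K_t)$. The triangle defining $\tilde K$ then shows that
\begin{equation}\label{push}
c_{k(t)}\in i_*H^n(Y_t,\Zl(r)).
\end{equation}
\end{plain}

Over $\mathbb C$, the elements $\Delta$ in the next lemma are Lefschetz's thimbles. The action of $\Gamma$ on $M$ is closely related to the tube mapping of Schnell (2011).

\begin{lemma}\label{roots}
There is a $\Gamma$-stable subset $\mathcal R$ of $M$ such that $\partial\mathcal R$ is the set of vanishing cycles, the reflections $\sigma_\Delta$ with $\Delta\in\mathcal R$ generate $\Gamma$ topologically, and $\mathcal R$ spans $M$.
\end{lemma}

\begin{proof}
Consider a singular member of a Lefschetz pencil, with double point $y$, and form nearby and vanishing cycles along the pencil. The complex $R\Phi C\simeq R\Phi(\Zl(r)_{\mathcal Y})[-1]$ is supported at $y$. Its variation maps therefore factor through the cohomology of $R\Psi C$ with support in $y$. As $H^i_{\{y\}}(\bar X,\Zl)=0$ for $i\leq n+2$, the boundary map
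\[
H^{n+1}_{\{y\}}(R\Psi C)\longrightarrow H^n_{\{y\}}(R\Psi\,\Zl(r)_{\mathcal Y})
\]
is an isomorphism. The local vanishing cycle in the second group thus defines an element $\Delta\in M$ with $\partial\Delta=\delta$.

The map $K\to\tilde K$ induces an isomorphism on vanishing cycles. So the local Picard--Lefschetz formula (SGA 7, XV, 2.2 and 3.2) shows that the inertia group acts on $\tilde M$ with image $\{1,\sigma_\Delta\}$. Let $\mathcal R$ consist of the conjugates of the elements $\Delta$ obtained from all Lefschetz pencils. By \ref{van}, $\partial\mathcal R$ is the set of vanishing cycles. By Bertini's theorem, the fundamental group of the smooth locus of a general pencil maps onto any given finite quotient of $\Gamma$. That fundamental group is topologically generated by inertia groups, so the $\sigma_\Delta$ generate $\Gamma$ topologically.

For the last assertion it suffices to show that the coinvariants $M_\Gamma$ vanish. Restrict $K$ to a Lefschetz pencil $D$ over $\F$, with base locus $B\subset\bar X$. The sheaves $\mathcal H^iK$ vanish on $D$ for $i\geq n+2$. At a smooth member this is Artin's vanishing theorem. At a singular member the only possibly nonzero stalk is the cokernel of $(\,\cdot\,,\Delta)\colon M\to\Zl$, in degree $n+2$. It is zero because $\partial\Delta$ is conjugate to one of the cycles in Lemma \ref{seed}. Consequently
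\[
M_{\pi_1(D\cap T_\F)}(-1)=H^2(D,\mathcal H^{n+1}K)=H^{n+3}(D,K).
\]
The last group is the cohomology of the complement of $\mathcal Y$ in $\bar X\times D$, which is an affine line bundle over $\bar X\smallsetminus B$. It vanishes because $\bar X\smallsetminus B$ is a union of two affine open sets of dimension $n+1$.
\end{proof}

The next lemma is an $\ell$-adic version of Ebeling's theorem on vanishing lattices (1984). The proof uses the classical transformations of Eichler.

\begin{lemma}\label{trans}
Let $x,x'\in\tilde M$ satisfy $\nu(x)=\nu(x')$, $(x,x)=(x',x')$, and $(x,M)=(x',M)=\Zl$. Then $x'\in\Gamma x$. In particular, $\Gamma$ contains $\sigma_y$ for every $y\in M$ with $(y,y)=2$ and $(y,M)=\Zl$.
\end{lemma}

\begin{proof}
The form is even on $M$, because $\mathcal R$ spans $M$. For $e,w\in M$ with $(e,e)=(e,w)=0$, define an isometry of $\tilde M$ by
\[
E(e,w)x=x+(x,e)w-(x,w)e-\tfrac12(w,w)(x,e)e.
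\]
Then $E(e,w)E(e,w')=E(e,w+w')$ and $E(e,e)=1$. Moreover $gE(e,w)g^{-1}=E(ge,gw)$ for $g\in\Gamma$.

Lift the cycles of Lemma \ref{seed} to $\mathcal R$, and let $M_0$ be the span of the lifts. It is unimodular, and $M_0=(E_8\otimes\Zl)\perp\langle e,e'\rangle$ with $e,e'$ isotropic and $(e,e')=-1$. The ten lifts are the simple roots of $E_8$, the vector $e-\alpha_0$ with $\alpha_0$ the highest root, and $e'-e$. The reflection $\sigma=\sigma_{e'-e}$ interchanges $e$ and $e'$. Recall that $E_8\otimes\Zl$ is a sum of four hyperbolic planes.

\emph{Step 1.} Let $M_0\subset M'\subset M$, and let $G(M')$ be the group generated by $\sigma$ and the $E(e,w)$ with $w\in M'\cap e^\perp$. We show that $x$ and $x'$ are conjugate under $G(M')$ whenever $x-x'\in M'$, $(x,x)=(x',x')$, and $(x,M')=(x',M')=\Zl$. These conditions are unchanged if $x$ or $x'$ is moved by $G(M')$.

For $w\in M'$ orthogonal to $e$ and $e'$,
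\begin{equation}\label{eich}
(\sigma E(e,w)x,e)=(x,e')+(x,w)+\tfrac12(w,w)(x,e).
\end{equation}
If $(x,e)$ is not a unit, then some $w$ makes (\ref{eich}) a unit. We may therefore suppose that $(x,e)$ is a unit. Take $w=\lambda u+\mu u'$, where $u,u'\in E_8\otimes\Zl$ are isotropic and $(u,u')=1$. Choose $\lambda$ so that $(x,u')+\lambda(x,e)=1$, and then $\mu$ so that (\ref{eich}) equals $1$. Thus we may suppose that $(x,e)=1$, and likewise that $(x',e)=1$. Now $E(e,x'-x)x=x'+\kappa e$ for some $\kappa\in\Zl$, and comparing squares gives $\kappa=0$.

\emph{Step 2.} It remains to show that $G(M)\subset\Gamma$. We have $E(e,-\alpha_0)=\sigma_{\alpha_0}\sigma_{e-\alpha_0}\in\Gamma$. On conjugating by the Weyl group of $E_8$ and using that $\Gamma$ is closed, we find that $G(M_0)\subset\Gamma$. This subgroup fixes $M_0^\perp$ pointwise, and by Step 1 it is transitive on the primitive isotropic vectors of $M_0$. Consider the submodule
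\[
M'=M_0\oplus\{w\in M\cap M_0^\perp\mid E(e,w)\in\Gamma\}.
\]
For every primitive isotropic $e_1\in M_0$ we then have
\[
M'\cap e_1^\perp=\{w\in M\cap e_1^\perp\mid E(e_1,w)\in\Gamma\}.
\]

Let $\Delta\in\mathcal R$. As $M_0$ has a totally isotropic direct summand of rank $5$, it has one of rank $2$ orthogonal to $\Delta$, say with basis $e_1,e_2$. The reflection $\sigma_\Delta$ fixes $e_1$ and $e_2$, so it preserves $M'\cap e_1^\perp$ and $M'\cap e_2^\perp$. Their sum is $M'$, because $M_0$ is unimodular. Hence $M'$ is stable under $\Gamma$.

Since $\partial\Delta$ is conjugate to one of the ten cycles, some $w\in M'$ has $(w,\Delta)=1$. Then $\Delta=w-\sigma_\Delta w\in M'$. So $M'=M$, as required.
\end{proof}

\begin{plain}\label{dense}
The vectors $y\in V_0$ with $(y,y)=2$ and $(y,V_0)=\Zl$ form a nonempty $\ell$-adically open subset of a smooth irreducible quadric, and so are Zariski dense in it. The orthogonal group is generated by reflections. Hence the image of $\Gamma$ is Zariski dense in $O(V)$.
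\end{plain}

\subsection*{Choosing the Frobenius element}

Suppose that $\dim V=2h+1$. We call $g\in O(V_0)$ \emph{regular} if $1$ is a simple root of its characteristic polynomial and $-1$ is not a root. The kernel of the alternating form
\[
\omega_g(x,y)=(x,(g-g^{-1})y)
\]
is then the line $V_0^g$. Let $a(g)$ be the $\ell$-adic valuation of the Pfaffian of $\omega_g$ on $V_0/V_0^g$. Equivalently, $\ell^{a(g)}$ is the largest power of $\ell$ dividing $\omega_g^h/h!$ in $\bigwedge^{2h}V_0^\vee$. An isometry of a space of odd dimension always has an eigenvalue $\pm1$. So the regular elements form an open set, on which $a$ is locally constant.

\begin{proposition}\label{frob}
Assume that $\dim V$ is odd. For each $\ell$ there is an integer $a_\ell\geq0$ with the following property. For every finite $k'/k$ and every $c\in H^{n+2}(X_{k'},\Zl(r+1))$, there are an extension $k''/k'$ of degree prime to $\ell$ and a smooth member $Y$ of $|L|$ over $k''$ such that
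\begin{enumerate}
\item $c_{k''}=i_*b$ for some $b\in H^n(Y,\Zl(r))$;
\item the Frobenius element $F$ of $k''$ is regular on $V_0$;
\item if $c$ vanishes on $\bar X$, then $a(F)\leq a_\ell$.
\end{enumerate}
If $\ell\geq7$ and $V_0$ is unimodular, then one can take $a_\ell=0$.
\end{proposition}

\begin{proof}
Apply \ref{tors} over $k'$. The module $M$, its geometric monodromy, and the vectors $e,e'$ do not depend on $k'$ or $c$. Choose $x\in\tilde M$ with $\nu(x)=1$ and $(x,e)=1$, and let $v$ be the component of $\partial x$ in $V$. After adding a multiple of $e$ to $x$, we may suppose that $(v,v)\neq0$. If $c$ vanishes on $\bar X$, then by (\ref{seq}) we can, and do, choose $x$ with $\partial x=\partial(e-e')$. In this case $(v,v)=2$, and $v$ is independent of $k'$ and $c$.

Let $\gamma\in\pi_1(T_{k'})$ map to the Frobenius element of $k'$. By Lemma \ref{trans}, $\gamma x\in\Gamma x$, so we may choose $\gamma$ to fix $x$. It then fixes $v$.

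Let $\Sigma\subset O(V_0)$ be the group generated by the reflections in the vectors $y\in V_0\cap v^\perp$ with $(y,y)=2$ and $(y,V_0)=\Zl$. By Lemma \ref{trans}, every element of $\Sigma$ lifts to an element of $\Gamma$ fixing $x$. Such vectors $y$ exist: take the image of $\alpha-(\alpha,x)e$ for a root $\alpha$ of $E_8$. As in \ref{dense}, it follows that $\Sigma$ is Zariski dense in $O(v^\perp)$. Since $\dim v^\perp$ is even, we can modify $\gamma$ by a lift of an element of $\Sigma$ so that it has no eigenvalue $\pm1$ on $v^\perp$. Then $\gamma$ is regular.

Suppose now that $c$ vanishes on $\bar X$, so that $v$ and $\Sigma$ are independent of $k'$ and $c$. For each $g$ in the stabilizer of $v$ in $O(V_0)$, there is a $g'\in\Sigma$ with $g'g$ regular. The same $g'$ works, with the same value of $a$, on a neighbourhood of $g$. The stabilizer is compact, so we can arrange that $a(\gamma)\leq a_\ell$ for a constant $a_\ell$.

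If moreover $\ell\geq7$ and $V_0$ is unimodular, then $V_0=\Zl v\perp V_1$ with $V_1$ unimodular of even rank at least $10$. By Hensel's lemma, the image of $\Sigma$ in $O(V_1/\ell)$ is generated by the reflections in all vectors of square $2$. It is a noncentral normal subgroup, so it contains the kernel of the spinor norm on $SO(V_1/\ell)$. It also contains an element of determinant $-1$. Write $V_1/\ell$ as an orthogonal sum of planes. The special orthogonal group of a plane has order $\ell\pm1\geq6$, so it has elements other than $\pm1$ of each spinor norm. Hence we can arrange that $\gamma$ has no eigenvalue $\pm1$ on $V_1/\ell$, which gives $a(\gamma)=0$.

By the Chebotarev theorem, there are closed points $t\in T_{k'}$ of degree $\equiv1\bmod\ell$ with $F_t$ arbitrarily close to $\gamma$ on $\tilde M$. Take $k''=k'(t)$ and $Y=Y_t$. When $F_t$ is close enough to $\gamma$, (b) and (c) hold.

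It remains to prove (a). The first group in (\ref{seq}) has weight $-1$, so $1$ is not an eigenvalue of $\gamma$ on it. Hence $1$ has multiplicity two as an eigenvalue of $\gamma$ on $\tilde M\otimes\Q$. On the other hand, $F_t$ has two independent fixed vectors in $\tilde M\otimes\Q$. One lies in $M\otimes\Q$, because $1$ is an eigenvalue on $V$. Another has $\nu\neq0$, because the hard Lefschetz theorem shows that $c$ is rationally of the form $Lc_0=i_*i^*c_0$ with $c_0\in H^n(X_{k'},\Ql(r))$. Thus
\[
\operatorname{rank}(F_t-1)\leq\operatorname{rank}(\gamma-1).
\]
For $F_t$ close to $\gamma$, it follows that the ranks are equal and that the two maps have the same elementary divisors on $\tilde M/\text{torsion}$. The torsion in the cokernel of $F_t-1$ on $\tilde M$ is then killed by a power $\ell^m$ independent of $t$.

Choose $t$ so that also $F_t\equiv\gamma\bmod\ell^{m+1}$. Then $(F_t-1)x=\ell^{m+1}y$ for some $y\in\tilde M$. As $y$ is torsion in the cokernel, $\ell^my=(F_t-1)z$ for some $z\in\tilde M$. So $F_t$ fixes $x-\ell z$, and $\nu(x-\ell z)$ is a unit. Now (\ref{push}) gives (a).
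\end{proof}

\section{The determinant of the vanishing cohomology}

We again assume Conjecture $B$ over $\F$.

\begin{plain}\label{setup}
Let $X$ be a variety over $k$ of dimension $n+1$, where $n=2r\geq2$, and suppose that the Betti number $b_n(X)$ is odd. Choose a smooth connected subvariety $Z\subset\bar X$ of dimension $r$. Let $X'\to\bar X$ be the blow-up of $Z$, with exceptional divisor $E$. Let $L$ be an even power of a very ample bundle on $X$, so large that $L$ is admissible, $L'=L(-E)$ is admissible on $X'$, and $\mathcal I_Z\otimes L$ is generated by its sections.

For a smooth member $Y$ of $|L|$, the Euler characteristic
\[
\chi(\bar Y)=\int_Xc(T_X)\,\frac{c_1(L)}{1+c_1(L)}
\]
is even. By Poincar\'e duality $b_n(Y)$ is even. So $\dim V=b_n(Y)-b_n(X)$ is odd, say equal to $2h+1$.

The correspondence $\pi_V=1-i^*\Lambda i_*$ is the projector onto $V$ in (\ref{dec}), for every $\ell$. Indeed, it is the identity on $V$. It preserves $i^*H^*(\bar X)$, on which $i_*$ is injective, and $i_*\pi_Vi^*=L-L\Lambda L=0$. As a cycle, $\pi_V$ is the diagonal minus the restriction of a fixed cycle on $\bar X\times\bar X$. Its denominator is therefore bounded independently of $Y$.
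\end{plain}

\begin{lemma}\label{special}
Fix $\ell$. For some smooth member $Y$ of $|L|$ over $\F$, the line $\bigwedge^{2h+1}V$ in the cohomology of $Y^{2h+1}$ is spanned by an algebraic class.
\end{lemma}

\begin{proof}
The twisted conormal bundle $N_Z^\vee\otimes L$ has rank $r+1>\dim Z$, so a general member $Y$ of $|L|$ containing $Z$ is smooth. Its blow-up $Y'$ along $Z$ is a general member of $|L'|$. Let $V'$ be the vanishing cohomology of $Y'\subset X'$. We have
\[
b_n(X')=b_n(X)+\sum_{i=1}^{r}b_{n-2i}(Z),\qquad
b_n(Y')=b_n(Y)+\sum_{i=1}^{r-1}b_{n-2i}(Z),
\]
so $\dim V'=2h$. By \ref{dense} and the Chebotarev theorem, we can choose $Y$, over a finite field over which $Z$ is defined, so that $F$ has no eigenvalue $\pm1$ on $V'$.

Let $V^\pm\subset V$ be the sum of the generalized eigenspaces of $F$ for $1$ and $-1$. It is nonzero because $\dim V$ is odd. Its pullback to $Y'$ has no component in $V'$, so it comes from $H^n(X')$. That group is spanned by classes from $\bar X$ and classes supported on $E$. On pushing down to $Y$, we find that
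\[
V^\pm\subset i^*H^n(\bar X,\Ql(r))+\Ql[Z].
\]
Hence $V^\pm$ is the line spanned by the algebraic class $z=\pi_V[Z]$.

The correspondence $(F-F^{-1})\pi_V$ is an algebraic class $\omega\in\bigwedge^2V$. It lies in $\bigwedge^2z^\perp$ and is nondegenerate there. Therefore $z\wedge\omega^h$ is a nonzero algebraic element of $\bigwedge^{2h+1}V$.
\end{proof}

\begin{proposition}\label{det}
There is an integer $N_1\geq1$ with the following property. For every smooth member $Y$ of $|L|$ over a finite extension $k''$ of $k$, there is a cycle $\mathfrak d$ on $Y^{2h+1}$, with integer coefficients and defined over an extension of $k''$ of degree dividing $N_1$, such that
\begin{enumerate}
\item the self-intersection number of $\mathfrak d$ is a divisor of $N_1$;
\item for every $\ell$, the class of $\mathfrak d$ spans $\bigwedge^{2h+1}V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix one prime $\ell_1$. The $\ell_1$-adic local system $\bigwedge^{2h+1}V$ becomes constant on a connected \'etale double cover $T'$ of $T_\F$. Apply Lemma \ref{special} and Proposition \ref{deform} to the $(2h+1)$st fibre power of the universal member over $T'$. We obtain a cycle $\mathfrak D$ whose fibres represent a nonzero global section of this local system. The objects $T'$, $\mathfrak D$, and $\Lambda$ are defined over one finite extension $k_0$ of $k$.

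The point of $T(k'')$ given by $Y$ lifts to $T'$ over an extension of degree dividing $2[k_0:k]$. Restrict $\mathfrak D$ to the corresponding fibre, apply $\pi_V^{\otimes(2h+1)}$ and the antisymmetrizer, and multiply by a fixed integer that clears all denominators. Call the result $\mathfrak d$. For every $\ell$ its class lies in $\bigwedge^{2h+1}V$. Its self-intersection number can be computed with $\ell_1$, so it is a nonzero integer independent of $Y$. In particular, its class is nonzero for every $\ell$.
\end{proof}

\begin{proposition}\label{forced}
Let $Y$ be a smooth member of $|L|$ over $k''$ whose Frobenius element $F$ is regular on $V_0$, and let $v$ generate $V_0^F$. There is a cycle $z\in CH^r(Y)$ whose class in $H^n(\bar Y,\Ql(r))$ is $\mu v$, where $\mu\in\Ql^\times$ and
\[
\ord_\ell(\mu)\leq\ord_\ell(h!\,N_1^2)+a(F).
\]
\end{proposition}

\begin{proof}
Extend $y_0=v$ to a basis $y_0,\dots,y_{2h}$ of $V_0$. The class of $\mathfrak d$ is
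\[
\lambda\sum_{\sigma}\operatorname{sgn}(\sigma)\,y_{\sigma(0)}\otimes\cdots\otimes y_{\sigma(2h)}
\]
for some $\lambda\in\Ql^\times$, where $\sigma$ runs over the permutations of $\{0,\dots,2h\}$. Its self-intersection number is $\pm\lambda^2(2h+1)!\det((y_i,y_j))$. The determinant lies in $\Zl$, so $\ord_\ell\lambda\leq\ord_\ell N_1$.

Let $G\subset Y\times Y$ be the graph of the Frobenius endomorphism. Intersect $\mathfrak d$ with $Y\times G^h$ and project to the first factor. Up to a sign and a power of $p$, this contracts the last $2h$ factors in pairs by the form $(x,Fy)$. Now
\[
(x,Fy)-(y,Fx)=\omega_F(x,y),
\]
and $v$ lies in the kernel of $\omega_F$. So, up to a sign and a power of $p$, the resulting cycle has class
\[
\lambda\,h!\,\Pf\bigl(\omega_F(y_i,y_j)\bigr)_{1\leq i,j\leq2h}\cdot v .
\]
Let $z$ be its norm down to $k''$. As $v$ is fixed by $F$, taking the norm multiplies the class by a divisor of $N_1$.
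\end{proof}

\section{Proof of Theorems 1 and 2}

\begin{plain}\label{J}
Let $J^j(X_{k'})$ be the kernel of $H^{2j}(X_{k'},\Zl(j))\to H^{2j}(\bar X,\Zl(j))$. By the Hochschild--Serre spectral sequence,
\[
J^j(X_{k'})=H^{2j-1}(\bar X,\Zl(j))/(F-1),
\]
compatibly with correspondences. This group is finite, by the Weil conjectures. So a class on $X_{k'}$ is torsion exactly when it vanishes in $H^{2j}(\bar X,\Ql(j))$.

We use two other known facts. First, one integer kills the torsion in $H^*(\bar X,\Zl)$ for all $\ell$ (Gabber 1983). Second, by the Kummer sequence, the cokernel of $\Pic(X)\otimes\Zl\to H^2(X,\Zl(1))$ is the Tate module of the Brauer group, and so is torsion-free.
\end{plain}

\begin{proof}[Proof of Theorem \ref{T2}]
Call the pair $(X,j)$ \emph{good} if there is an $N\geq1$ such that, for all $k'$ and $\ell$, every element of $NJ^j(X_{k'})$ is the class of an element of $CH^j(X_{k'})$. By Gabber's theorem, (a) will follow once we show that every pair is good. So will (b). Indeed, the Abel--Jacobi map is the direct limit of the maps $CH^j(X_{k'})_{\mathrm{hom}}\to J^j(X_{k'})$, and its target is divisible.

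A norm argument shows that goodness can be checked after a finite extension of $k$. We use induction on $d=\dim X$. For a curve, $J^1$ is the $\ell$-primary part of $\Pic^0$, and the other groups $J^j$ vanish. So let $d\geq2$.

\emph{Case $2j-1>d$.} After extending $k$, choose a smooth hyperplane section $Y$. By the weak Lefschetz theorem, the Gysin map $H^{2j-3}(\bar Y,\Zl(j-1))\to H^{2j-1}(\bar X,\Zl(j))$ is surjective. Hence so is $J^{j-1}(Y_{k'})\to J^j(X_{k'})$, and the induction hypothesis applies.

\emph{Case $2j-1<d$.} Put $i=2j-1$. By \ref{km} and Gabber's theorem, after extending $k$ there are a cycle $\theta$ with integer coefficients and an integer $N'\geq1$ such that $\theta L^{d-i}=N'$ on $H^i(\bar X,\Zl)$ for all $\ell$. Then
\[
N'J^j(X_{k'})\subset\theta J^{d+1-j}(X_{k'}),
\]
and $(X,d+1-j)$ is good by the first case.

\emph{Case $2j-1=d$.} Write $d=n+1$ and $n=2r$, so that $j=r+1$. Blowing up a rational point increases $b_n$ by one, and goodness for the blow-up implies goodness for $X$. The first two cases apply to every variety of dimension $d$. We may therefore suppose that $X$ and $L$ are as in \ref{setup} and that $(X,r)$ is good.

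The groups $H^n(\bar Y,\Zl)$ are isomorphic for all smooth members $Y$. For almost all $\ell$, they and $H^*(\bar X,\Zl)$ are torsion-free, and $L\colon H^n(\bar X,\Zl)\to H^{n+2}(\bar X,\Zl)$ is bijective by \ref{km}. For these $\ell$ the decomposition (\ref{dec}) holds over $\Zl$ in degree $n$, so $V_0$ is unimodular. Thus the integers $a_\ell$ of Proposition \ref{frob} can be taken to be zero for almost all $\ell$. Put
\[
N_2=h!\,N_1^2\,N_0\prod_\ell\ell^{a_\ell},
\]
where $N_0$ kills the torsion in $H^n(\bar Y,\Zl)$ for all $\ell$.

Let $c\in J^{r+1}(X_{k'})$. Choose $k''$, $Y$, and $b$ as in Proposition \ref{frob}, and then $z$ as in Proposition \ref{forced}. Since $i_*b$ vanishes on $\bar X$, the image of $b$ in $H^n(\bar Y,\Ql(r))$ lies in $V_0^F=\Zl v$. Therefore
\[
N_2b=\lambda\cl(z)+b',\qquad\lambda\in\Zl,\quad b'\in J^r(Y).
\]
By the weak Lefschetz theorem, $J^r(X_{k''})\to J^r(Y)$ is bijective. As $(X,r)$ is good, $N_3b'$ is the class of a cycle, for an integer $N_3$ depending only on $X$. The class $\cl(i_*z)$ is torsion, because $i_*v=0$, and so $\lambda\cl(i_*z)$ is an integer multiple of it. Hence $N_2N_3c_{k''}$ is the class of a cycle.

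On taking norms, we find that $[k'':k']N_2N_3c$ is the class of a cycle. The degree is prime to $\ell$ and $c$ has $\ell$-power order, so the same is true of $N_2N_3c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Abelian varieties over finite fields satisfy the full Tate conjecture (Milne 2020, Theorem 2; unconditionally, Milne 2026, Theorem 3.1). So it suffices to prove the last statement of the theorem.

Fix $j$. Choose cycles $Z_1,\dots,Z_\rho$ of codimension $j$ on $\bar X$ that form a $\Q$-basis modulo numerical equivalence. Choose cycles $Z'_1,\dots,Z'_\rho$ and an integer $e\geq1$ with $Z_i\cdot Z'_{i'}=e\delta_{ii'}$. By a norm argument we may suppose that all these cycles are defined over $k$. The full Tate conjecture implies that, for every $\ell$ and $k'$, the classes of the $Z_i$ form a basis of $H^{2j}(\bar X,\Ql(j))^{\mathrm{Gal}(\F/k')}$ (Tate 1994, 2.9). For $c\in H^{2j}(X_{k'},\Zl(j))$, the class
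\[
ec-\sum_i\langle c,Z'_i\rangle\cl(Z_i),\qquad\langle c,Z'_i\rangle\in\Zl,
\]
is therefore torsion. Now apply Theorem \ref{T2}(a).
\end{proof}

\begin{remark}
The Tate conjecture over $\F$ implies Conjecture $B$ over $\F$ (Milne 2020, \S4). Hence the full Tate conjecture for all varieties over finite fields of characteristic $p$ implies the conclusion of Theorem \ref{T1} for all of them.
\end{remark}

\section{Proof of Theorem 3}

(a) We may take $k'=k$. By \ref{J} and a norm argument, a class is torsion in the cokernel of (\ref{cyc}) exactly when its image in $H^{2j}(\bar X,\Ql(j))$ lies in the $\Ql$-span of the algebraic classes. Let $c\in H^{2d-2}(X,\Zl(d-1))$ be such a class. We must show that it lies in the image of (\ref{cyc}). For this we may replace $k$ by an extension of degree prime to $\ell$. The case $d=1$ is trivial, and the case $d=2$ is in \ref{J}.

Let $d=3$. After such an extension $X$ has a rational point. Blowing it up if necessary, we may suppose that $X$ and $L$ are as in \ref{setup}, with $r=1$. Choose $k''$, $Y$, and $b$ as in Proposition \ref{frob}. In $H^2(\bar Y,\Ql(1))$ we have
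\[
b=i^*\Lambda c+\pi_Vb,\qquad\pi_Vb\in V^F.
\]
Both terms lie in the $\Ql$-span of the algebraic classes, the second by Proposition \ref{forced}. By \ref{J}, $b$ lies in the image of $\Pic(Y)\otimes\Zl$. So $c_{k''}=i_*b$ lies in the image of (\ref{cyc}), and hence so does $c$.

Let $d\geq4$, and choose a smooth hypersurface section $i\colon Y\to X$ (Poonen 2004), with class $L$. The affine scheme $X\smallsetminus Y$ has cohomological dimension at most $d+1<2d-2$. Hence $c=i_*c'$ for some $c'\in H^{2d-4}(Y,\Zl(d-2))$. The map $i_*$ is injective on $H^{2d-4}(\bar Y,\Ql)$, so the image of $c'$ there is $L^{d-3}i^*\theta^2c$, with $\theta^2$ as in \ref{km}. This lies in the $\Ql$-span of the algebraic classes, and we conclude by induction on $d$.

\medskip
(b) By the hard Lefschetz theorem and the Lefschetz theorem on $(1,1)$-classes, $ec$ is the class of a cycle for some integer $e\geq1$. Choose a model over which this cycle is defined and $e$ is invertible. Let $X_s$ be a geometric closed fibre, of characteristic $p$, and let $c_s$ be a specialization of $c$. Let $A$ be the image of $CH_1(X_s)$ in $\prod_{\ell\neq p}H^{2d-2}(X_s,\Zl(d-1))$, and let $A'=A+\Z c_s$. Then $e$ kills $A'/A$.

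A numerically trivial one-cycle on $X_s$ is homologically trivial with $\Ql$-coefficients. Indeed, by Conjecture $B$ its class is $L^{d-2}D$ for a divisor $D$ with rational coefficients. The Hodge index theorem shows that $D$ is numerically trivial, and so it is homologically trivial. Together with Gabber's theorem, this shows that pairing with divisors gives a map
\[
A'\longrightarrow\mathrm{Hom}(\mathrm{NS}(X_s),e^{-1}\Z)
\]
whose kernel is the finite torsion subgroup of $A'$. Hence $A'$ is finitely generated, and $A'\otimes\Zl\to H^{2d-2}(X_s,\Zl(d-1))$ is injective for each $\ell\neq p$.

The $\ell$-component of $c_s$ has an algebraic multiple. It is therefore fixed by an open subgroup of the Galois group, and it comes from a class on a model of $X_s$ over a finite field. By (a), it lies in the image of $A\otimes\Zl$. Thus $(A'/A)\otimes\Zl=0$ for all $\ell\neq p$. As $p\nmid e$, we conclude that $A'=A$.\qed

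\section*{References}
\addcontentsline{toc}{section}{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Abdulali, S.} 1994. Algebraic cycles in families of abelian varieties. \emph{Canad. J. Math.} 46.

\textsc{Andr\'e, Y.} 1996. Pour une th\'eorie inconditionnelle des motifs. \emph{Publ. Math. IHES} 83.

\textsc{Andr\'e, Y.} 2006. D\'eformation et sp\'ecialisation de cycles motiv\'es. \emph{J. Inst. Math. Jussieu} 5.

\textsc{Beauville, A.} 1986. Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes. In Lecture Notes in Math. 1194.

\textsc{Beilinson, A., Bernstein, J., and Deligne, P.} 1982. Faisceaux pervers. \emph{Ast\'erisque} 100.

\textsc{Colliot-Th\'el\`ene, J.-L. and Szamuely, T.} 2010. Autour de la conjecture de Tate \`a coefficients $\Zl$ pour les vari\'et\'es sur les corps finis. arXiv:0902.1666.

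\textsc{de Jong, A. J.} 1996. Smoothness, semi-stability and alterations. \emph{Publ. Math. IHES} 83.

\textsc{Deligne, P.} 1968. Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales. \emph{Publ. Math. IHES} 35.

\textsc{Deligne, P.} 1980. La conjecture de Weil II. \emph{Publ. Math. IHES} 52.

\textsc{Ebeling, W.} 1984. An arithmetic characterisation of the symmetric monodromy groups of singularities. \emph{Invent. Math.} 77.

\textsc{Engel, P., de Gaay Fortman, O., and Schreieder, S.} 2025. Matroids and the integral Hodge conjecture for abelian varieties. Preprint.

\textsc{Gabber, O.} 1983. Sur la torsion dans la cohomologie $l$-adique d'une vari\'et\'e. \emph{C. R. Acad. Sci. Paris} 297.

\textsc{Gabrielov, A. M.} 1974. Dynkin diagrams of unimodal singularities. \emph{Funct. Anal. Appl.} 8.

\textsc{Katz, N. and Messing, W.} 1974. Some consequences of the Riemann hypothesis for varieties over finite fields. \emph{Invent. Math.} 23.

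\textsc{Kleiman, S.} 1994. The standard conjectures. In \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 1.

\textsc{Koll\'ar, J.} 1992. Trento examples. In Lecture Notes in Math. 1515.

\textsc{Milne, J. S.} 2020. Grothendieck's standard conjecture of Lefschetz type over finite fields. arXiv:2011.06563.

\textsc{Milne, J. S.} 2026. On the Hodge, Tate, and standard conjectures for abelian varieties. arXiv:2612.32557.

\textsc{Milne, J. S. and Ramachandran, N.} 2004. Integral motives and special values of zeta functions. \emph{J. Amer. Math. Soc.} 17.

\textsc{OpenAI.} 2026. The rational Hodge conjecture for CM abelian varieties. Preprint, github.com/openai/math.

\textsc{Poonen, B.} 2004. Bertini theorems over finite fields. \emph{Ann. of Math.} 160.

\textsc{Scavia, F. and Suzuki, F.} 2022. Non-algebraic geometrically trivial cohomology classes over finite fields. arXiv:2206.12732.

\textsc{Scavia, F. and Suzuki, F.} 2026. Vanishing of degree $3$ unramified cohomology over finite fields. arXiv:2609.36188.

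\textsc{Schnell, C.} 2011. Primitive cohomology and the tube mapping. \emph{Math. Z.} 268.

\textsc{Schoen, C.} 1998. An integral analog of the Tate conjecture for one-dimensional cycles on varieties over finite fields. \emph{Math. Ann.} 311.

\textsc{Schoen, C.} 1999. On the image of the $l$-adic Abel--Jacobi map for a variety over the algebraic closure of a finite field. \emph{J. Amer. Math. Soc.} 12, 795--838.

\textsc{SGA 7.} Deligne, P. and Katz, N. \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}. Lecture Notes in Math. 340.

\textsc{Tate, J.} 1994. Conjectures on algebraic cycles in $l$-adic cohomology. In \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 1.

\textsc{Tian, Z. and Xu, Z.} 2026. Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties. arXiv:2612.03876.

\endgroup
\end{document}
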